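# Logarithmic Delay from a Little Resource Pooling under General Job Sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

Server farms often supplement dedicated servers with a small amount of shared capacity. Tsitsiklis and Xu considered $N$ stations in which a fraction $p>0$ of the capacity belongs to a central server that helps the longest queue. They showed that in the limit $N\to\infty$, the mean queue length grows only logarithmically in $1/(1-\lambda)$ as the load $\lambda$ approaches one. Their proof requires exponential job sizes. For other distributions, only a conjectural cavity analysis has been available.

We establish the logarithmic law for every job size distribution with finite variance. For a unit-mean job size $S$, the mean number of waiting jobs per station is asymptotic to
$$\frac1{\theta_*}\log\frac1{1-\lambda}+\frac{\mathbb E S^2}{2N(1-\lambda)}\qquad\text{as }\lambda\uparrow1,$$
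uniformly in $N$. The exponent $\theta_*$ is given by a scalar equation in the Laplace transform of $S$. When $N\ge1/(1-\lambda)$, the error is bounded by a constant. A matching lower bound holds for every non-preemptive central policy that does not see the sizes of waiting jobs.

## 1 Introduction

**Background and motivation.** Pooling the capacity of many servers reduces delay, but moving jobs to a shared resource is costly. It is therefore natural to ask how much pooling is needed. Tsitsiklis and Xu [11] studied this question for $N$ stations, each with a local server of speed $1-p$, assisted by one central server of speed $pN$. Without pooling, the mean queue length is of order $1/(1-\lambda)$. For any $p>0$, they proved that its many-station limit is asymptotic to $\log_{1/(1-p)}\frac1{1-\lambda}$ as $\lambda\uparrow1$.

This result relies on exponential service times, whereas job sizes in computer systems are typically far from exponential. Whether the logarithmic law survives for general sizes, and with what constant, has remained open. Hellemans, Kielanski and Van Houdt [8] analyzed phase-type sizes under the conjecture that a single cavity queue describes the large system. They point to the lack of monotonicity as an obstacle to a proof. A second question concerns the order of limits: letting $N\to\infty$ first does not reveal how many stations are needed at a given load.

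**Key contributions.** We answer both questions for all job size distributions with finite variance. These include deterministic, phase-type and lognormal sizes, as well as Pareto sizes with tail index above two.

The mean queue length turns out to be the sum of two terms. One is the Pollaczek–Khinchine term of a fully pooled system. The other is a logarithm that does not depend on $N$, and whose coefficient we identify. The logarithmic law holds with this coefficient precisely when $N(1-\lambda)\log\frac1{1-\lambda}\to\infty$. To our knowledge, this finite-$N$ description is new even for exponential sizes.

We also show that longest-queue-first (LQF) is optimal up to an additive constant when $N\ge1/(1-\lambda)$. The same holds for any non-idling rule that selects a queue of at least average length.

The proofs work directly with the finite system and use neither monotonicity nor asymptotic independence. The main step is a bound on the probability of low occupancy that holds for every policy and every initial state. This bound controls the dependence between long jobs and idleness using only a second moment.

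**Discussion of related models and further literature.** The closest works are [11] and [8]. In both, central service is represented by a Poisson stream of tokens. Here the central server processes the actual sizes of the jobs that it takes. Asymptotic independence under general service times was studied for power-of-$d$ routing in [2], and sampled versions of LQF were analyzed in [4]. Logarithmic safety levels go back to the work of Kelly and Laws on resource pooling [10]. They also arise in admission control for a single overloaded queue [12].

We use several established tools. Quadratic test functions and unused capacity are central to the drift method [5], and exponential test functions to the transform method [7]. Exponential test functions involving residual service times appear in [3]. The dependence between residual service times and idleness is a known difficulty for multiserver queues [6, 9]. Our treatment of it, which follows one job in service at a time, is related in spirit to Hong's leave-one-out technique [9].

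**Organization of the paper.** Section 2 describes the model and the policies. Section 3 states and interprets the results, and Section 4 proves them. Section 5 lists what remains open. Two auxiliary proofs are given in the appendix.

## 2 Details of model and policies

**Model description.** Fix $p\in(0,1)$ and put $\mu=1-p$. Jobs arrive at $N\ge1$ stations as independent Poisson processes of rate $\lambda$. Throughout,
$$1-p/2\le\lambda<1,$$
so that $\lambda>\mu$. Job sizes are independent copies of a random variable $S>0$ with $\mathbb ES=1$ and $\mathbb ES^2<\infty$.

Each station has a first-come-first-served local server of speed $\mu$, which never idles while a job waits there. A central server of speed $pN$ may take a waiting job from any station. Every server handles one job at a time, without preemption.

Let $Q_i$ be the number of jobs *waiting* at station $i$. Let $R_i$ be the residual work at its local server, and $R_0$ the residual work at the central server. Apart from the continuous decrease of residual work, the state changes through three types of events:

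- An *arrival* at $i$ increases $Q_i$ by one.
- A *local start* at $i$ occurs as soon as $R_i=0$ and $Q_i\ge1$. It decreases $Q_i$ by one and sets $R_i=S$.
- A *central start* from $i$ requires $R_0=0$ and $Q_i\ge1$. It decreases $Q_i$ by one and sets $R_0=S$.

Simultaneous events are executed one after another, with local starts before central starts. In particular, a job arriving at an idle station causes an arrival followed immediately by a local start.

**Policy specification.** A policy determines the central starts. It is *admissible* if it uses only the observed history and independent randomization. The history includes the sizes of jobs that have started, but not those of waiting jobs. We may therefore draw each size afresh when the job starts. An admissible policy may leave the central server idle.

An admissible policy is *above-average* if, whenever the central server is free and some job waits, it immediately takes a job from a station with $Q_i\ge N^{-1}\sum_jQ_j$. LQF, with random tie-breaking, is an example.

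**Notation.** Put
$$q=\frac1N\sum_{i=1}^NQ_i,\qquad r=\frac1N\sum_{i=0}^NR_i,\qquad \langle F\rangle_t=\frac1t\int_0^t\mathbb EF(s)\,ds .$$
Unless stated otherwise, the system starts empty. Let $\underline q$ and $\overline q$ be the lower and upper limits of $\langle q\rangle_t$ as $t\to\infty$. We write
$$\varepsilon=1-\lambda,\qquad x=\frac1{N\varepsilon},\qquad \delta=\varepsilon+\frac1N=\varepsilon(1+x).$$
The letter $C$ denotes finite positive constants that depend only on $p$ and the law of $S$. Its value may change from line to line.

## 3 Overview of results

Define $a>0$, $\sigma\in(0,1)$ and $\theta>0$ by
$$\lambda\big(1-\mathbb Ee^{-aS}\big)=\mu a,\qquad \sigma=e^{-\theta}=\mathbb Ee^{-aS}.\tag{1}$$
The function $(1-\mathbb Ee^{-aS})/a=\int_0^\infty e^{-ay}\mathbb P(S>y)\,dy$ decreases from $1$ to $0$ and is smooth with negative derivative for $a>0$. Hence $a$ is unique. Moreover, $a$ and $\theta$ are Lipschitz functions of $\lambda\in[1-p/2,1]$, bounded away from zero and infinity. Jensen's inequality gives $\theta\le a$.

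Let $\theta_*$ be the value of $\theta$ at $\lambda=1$, and put
$$K=\frac1\theta\log\frac1\varepsilon,\qquad s(b)=\mathbb E\big[((S-b)^+)^2\big].$$
Since $|\theta-\theta_*|\le C\varepsilon$, we have
$$\Big|K-\frac1{\theta_*}\log\frac1\varepsilon\Big|\le C.\tag{2}$$

**Theorem 3.1 (Upper bound for above-average policies).** *For every above-average policy and every $b\ge0$,*
$$\overline q\le K+\frac{\mathbb ES^2}{2}\,x+C\big(1+b+x\,s(b)\big).$$

**Theorem 3.2 (Lower bound for all policies).** *For every admissible policy,*
$$\underline q\ge K+\frac{\mathbb ES^2}{2}\,x-\frac2\theta\log(1+x)-C .$$

The two main terms can be understood as follows. An unassisted station is overloaded. If it holds $m$ fresh jobs, then it ever empties with probability $\sigma^m$. If the central server takes jobs from queues of length about $m$, stations therefore run empty at a rate of order $\sigma^m$. Conservation of work forces this rate to be of order $\varepsilon$, which gives $m\approx K$. The second term accounts for fluctuations of the total workload, which pooling cannot remove.

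Both theorems rest on the following estimate.

**Proposition 3.3 (Low occupancy is rare).** *For every admissible policy, every initial state and every $t\ge0$,*
$$\mathbb E\sigma^{q(t)}\le C\big(\delta+e^{-\theta\delta t}\sigma^{q(0)}\big).$$

The right side does not involve the initial residual work. The estimate can thus be applied immediately after an arbitrarily large job has entered service.

**Performance metrics.** For LQF, the long-run averages are steady-state expectations.

**Proposition 3.4 (Steady state).** *Under LQF the system is regenerative with finite mean cycle length. It has a limiting distribution, under which the mean of $q$ is $q^{\rm LQF}=\underline q=\overline q$.*

By Little's law, the mean waiting time is $q^{\rm LQF}/\lambda$. Let $q^{\rm opt}$ be the infimum of $\underline q$ over all admissible policies.

**Corollary 3.5 (Logarithmic law and optimality of LQF).**

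(a) *If $N\ge1/\varepsilon$, then $q^{\rm LQF}$ and $q^{\rm opt}$ are both within $C$ of $\theta_*^{-1}\log(1/\varepsilon)$. Moreover, in steady state under LQF,*
$$\mathbb E\Big|Q_1-\frac1{\theta_*}\log\frac1\varepsilon\Big|\le C.$$

(b) *As $\lambda\uparrow1$, uniformly in $N\ge1$,*
$$q^{\rm LQF}\sim q^{\rm opt}\sim\frac1{\theta_*}\log\frac1\varepsilon+\frac{\mathbb ES^2}{2N\varepsilon}.$$

(c) *If $S$ has a finite exponential moment, then $q^{\rm LQF}$ and $q^{\rm opt}$ differ from the last expression by at most $C\log(2+x)$.*

**Comparison to exponential job sizes.** For exponential sizes, (1) gives $\sigma=\mu/\lambda$. Hence $\theta_*=\log\frac1{1-p}$, in agreement with [11]. Making $S$ larger in the convex order decreases $a$, increases $\sigma=1-\mu a/\lambda$, and thus increases $1/\theta_*$. Deterministic sizes therefore give the smallest coefficient. For $p=0.1$, the coefficient is about $4.66$ for deterministic sizes and $9.49$ for exponential sizes.

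## 4 Proofs

We first construct two functions of the state of a single station. We use them to prove Proposition 3.3. The upper bound then follows from a quadratic test function, and the lower bound from an exponential one.

**Balance equation.** For a function $F$ of the state, let
$$\mathcal LF=\lambda\sum_{i=1}^N\big[F(Q+e_i,R)-F(Q,R)\big]-\mu\sum_{i=1}^N\mathbf 1_{\{R_i>0\}}\frac{\partial F}{\partial R_i}-pN\,\mathbf 1_{\{R_0>0\}}\frac{\partial F}{\partial R_0}.$$
At a start, let $\Delta F$ be the jump of $F$. Let $\bar\Delta F$ be its conditional mean given everything that precedes the drawing of the new size. Compensating the arrivals and the size draws gives
$$\mathbb EF(t)=F(0)+\mathbb E\int_0^t\mathcal LF\,ds+\mathbb E\sum_{\text{starts in }[0,t]}\bar\Delta F.\tag{3}$$
Our test functions grow at most quadratically in $q+r$, so all terms are integrable. The initial state may lie in the middle of a group of simultaneous events. When evaluating $\mathcal LF$, we may assume that $R_i=0$ implies $Q_i=0$, since this holds at almost all times.

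From the empty state, the expected number of starts in $[0,t]$ is at most $\lambda Nt$. A job of size $S$ contributes at most $S^2/(2\min\{\mu,p\})$ to $\int Nr\,ds$. Consequently,
$$\langle r\rangle_t\le C.\tag{4}$$

**Station functions.** Put
$$k=\frac1\theta\log\frac1\delta,\qquad z_i=Q_i+\frac a\theta R_i,\qquad h_i=\sigma^{z_i}=\sigma^{Q_i}e^{-aR_i}.$$

**Lemma 4.1.**

(a) *We have $\mathcal Lh_i=-\mu a\mathbf 1_{\{R_i=0\}}$. At a local start, $\bar\Delta h_i=0$. A central start from $i$ multiplies $h_i$ by $1/\sigma$.*

(b) *There is a number $0<B\le C$ such that $g_i=h_i/a-B\sqrt{\delta h_i}$ satisfies $|g_i|\le C$, $\bar\Delta g_i\ge-C\delta$ at every start, and*
$$\mathcal Lg_i\ge-\mu\mathbf 1_{\{R_i=0\}}+\delta(k-z_i)^+.$$

*Proof.* At a busy station, $\mathcal Lh_i=[\mu a-\lambda(1-\sigma)]h_i=0$ by (1). At an idle station, $h_i=1$ and $\mathcal Lh_i=-\lambda(1-\sigma)=-\mu a$. A local start replaces $\sigma^{Q_i}$ by $\sigma^{Q_i-1}e^{-aS}$, which has the same mean. The assertion about central starts is immediate. This proves (a).

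Let $\kappa=\lambda(1-\sqrt\sigma)^2/2$. At a busy station,
$$\mathcal L\sqrt{h_i}=\big[\mu a/2-\lambda(1-\sqrt\sigma)\big]\sqrt{h_i}=-\kappa\sqrt{h_i}.$$
At an idle station, $\mathcal L\sqrt{h_i}=-\lambda(1-\sqrt\sigma)\le-\kappa\sqrt{h_i}$. Furthermore,
$$\sqrt{\delta h_i}=\delta e^{\theta(k-z_i)/2}\ge\tfrac12\delta\theta(k-z_i)^+ .$$
The drift inequality follows with $B=2/(\kappa\theta)$, and $|g_i|\le C$ is clear.

At a local start, Jensen's inequality gives $\bar\Delta\sqrt{h_i}\le0$, so $\bar\Delta g_i\ge0$. At a central start from $i$, completing the square in $\sqrt{h_i}$ gives
$$\Delta g_i=\frac{\sigma^{-1}-1}{a}\,h_i-B(\sigma^{-1/2}-1)\sqrt{\delta h_i}\ge-C\delta .\qquad\square$$

**Truncated residual work.** Let $M=\mu\theta/(a\delta)$, and note that $M\le N$. Define
$$\varphi(y)=\int_0^y(1-u/M)^+\,du,\qquad\text{so that}\qquad y-\frac{y^2}{2M}\le\varphi(y)\le\min\{y,N\}.$$
For $0\le i\le N$, set $c_i=0$ while server $i$ works on a job that was already in service in the initial state. Otherwise set $c_i=\varphi(R_i)$. We include this distinction in the state, and write $\bar c=N^{-1}\sum_{i=1}^Nc_i$. The next lemma is proved in the appendix.

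**Lemma 4.2.** *There is a constant $N_0$, depending only on $p$ and the law of $S$, such that $\mathbb Ee^{2\theta\bar c(t)}\le C$ for all $N\ge N_0$, all $t\ge0$, every admissible policy and every initial state.*

*Proof of Proposition 3.3.* Since $\sigma^q\le1$, it suffices to treat $\delta\le\delta_0$ for a small constant $\delta_0>0$. We may thus assume that $k\ge0$, $\delta k\le\mu$ and $N\ge N_0$. We may also assume that $\omega:=1-A\delta\ge1/2$, where the constant $A$ is chosen in Claim 1. Define
$$X=\omega q+\frac1N\Big[c_0+\sum_{i=1}^N(c_i+g_i)\Big],\qquad Z=e^{-2\theta X}.$$
Since $c_i\ge0$ and $|g_i|\le C$, we have $Z\le C\sigma^{2\omega q}$.

**Claim 1.** *For a sufficiently large constant $A$, we have $\bar\Delta Z\le0$ at every start.*

At a start that takes a job from station $i$,
$$N\Delta X=-\omega+\varphi(S)+\Delta g_i .$$
This lies between $-C$ and $S+C$. By Lemma 4.1, its mean is at least
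$$A\delta-\frac{\mathbb ES^2}{2M}-C\delta\ge(A-C)\delta.$$
Using $e^{-y}\le1-y+Cy^2$ for $y$ bounded below, we obtain
$$\frac{\bar\Delta Z}Z\le-\frac{2\theta(A-C)\delta}N+\frac C{N^2}.$$
The constants here do not depend on $A$, and $\delta\ge1/N$. This proves Claim 1. We now fix $A$.

**Claim 2.** $\mathcal LZ\le-2\theta\delta Z+C\delta^3$.

At a busy local server,
$$\mathcal Lc_i\ge-\mu\varphi'(R_i)=-\mu+\min\{\delta aR_i/\theta,\ \mu\}.$$
At an idle one, $\mathcal Lc_i=0$. As $\delta k\le\mu$, in both cases
$$\mathcal Lc_i\ge-\mu+\mu\mathbf 1_{\{R_i=0\}}+\delta\min\{aR_i/\theta,\ k\}.$$
Observe that $(k-z_i)^++\min\{aR_i/\theta,k\}\ge(k-Q_i)^+$. Lemma 4.1 therefore yields
$$\mathcal L(c_i+g_i)\ge-\mu+\delta(k-Q_i)^+ .$$
Also $\mathcal Lc_0\ge-pN$ and $\mathcal Lq=\lambda$. Summing, and using $\varepsilon\le\delta$, gives
$$\mathcal LX\ge\lambda\omega-1+\delta(k-q)^+\ge\delta\big[(k-q)^+-1-A\big].$$
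Arrivals occur at rate $\lambda N$ and change $X$ by at most $C/N$. Hence, for some constant $C_1$,
$$\mathcal LZ\le Z\Big(-2\theta\mathcal LX+\frac CN\Big)\le2\theta\delta Z\big[C_1-(k-q)^+\big].$$
If $q\le k-C_1-1$, the right side is at most $-2\theta\delta Z$. Otherwise $Z\le C\delta^{2\omega}\le C\delta^2$, because $\delta^{-2A\delta}$ is bounded. Claim 2 follows in both cases.

Applying (3) to $e^{2\theta\delta t}Z(t)$, the two claims give
$$\mathbb EZ(t)\le C\delta^2+e^{-2\theta\delta t}Z(0).$$
By distinguishing $q(0)\le k$ and $q(0)>k$, we find
$$Z(0)\le C\sigma^{2\omega q(0)}\le C\big(\delta^2+\sigma^{2q(0)}\big).$$
Finally, $c_0/N\le1$ implies $\sigma^q\le\sigma^{\omega q}\le CZ^{1/2}e^{\theta\bar c}$. The Cauchy–Schwarz inequality and Lemma 4.2 complete the proof. $\square$

**Occupancy seen at starts.** Define
$$T(t)=\frac1N\sum_{\text{starts in }[0,t]}\sigma^q,$$
where $q$ is evaluated immediately after each start.

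**Lemma 4.3.** *For every admissible policy and every initial state,*
$$\mathbb E\Big[T(t)+\int_0^t\sigma^{q(s)}ds\Big]\le C(1+t)\big(\delta+\sigma^{q(0)}\big),\qquad\limsup_{t\to\infty}\frac{\mathbb ET(t)}t\le C\delta.$$

*Proof.* Let $G=N^{-1}\sum_{j\ge Nq}\sigma^{j/N}$, so that $0\le G\le C\sigma^q$. A start increases $G$ by the corresponding increment of $T$. An arrival decreases $G$ by $\sigma^q/N$, with $q$ evaluated before the arrival. Thus (3) gives
$$\mathbb ET(t)\le C\,\mathbb E\sigma^{q(t)}+\lambda\int_0^t\mathbb E\sigma^{q(s)}ds.$$
Both assertions now follow from Proposition 3.3. $\square$

*Proof of Theorem 3.1.* Consider the corrected workload
$$U=q+r+\frac1{aN}\sum_{i=1}^Nh_i .$$
By Lemma 4.1(a), the contributions of idle local servers cancel, leaving
$$\mathcal LU=-\varepsilon+p\mathbf 1_{\{R_0=0\}}.$$
Using $(1-\sigma)/a=\mu/\lambda\le1$, the jumps of $U$ are as follows, with $Q_i$ and $h_i$ evaluated before the event.

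- At an arrival, $N\Delta U=1-(\mu/\lambda)h_i\in[0,1]$.
- At a local start, $N\Delta U=S-1+\sigma^{Q_i-1}(e^{-aS}-\sigma)/a$. This is a centered $1$-Lipschitz function of $S$, so its second moment is at most $\operatorname{Var}S$.
- At a central start, $N\Delta U=S-1+y$, where $y=(\mu/\lambda)\sigma^{Q_i-1}e^{-aR_i}\le1$. Since the policy is above-average, $y\le\sigma^{q-1}$.

Introduce the nondecreasing process
$$Y(t)=p\int_0^t\mathbf 1_{\{R_0=0\}}ds+\frac1N\sum_{\text{central starts in }[0,t]}y .$$
Applying (3) to $U$ and to $U^2/2$, and using $y^2\le y$, gives
$$\mathbb EY(t)\le\varepsilon t+\mathbb EU(t),\tag{5}$$
$$\varepsilon t\langle U\rangle_t\le\frac{U(0)^2-\mathbb EU(t)^2}2+\mathbb E\int_0^tU\,dY+\frac{\lambda\mathbb ES^2}{2N}\,t+\frac{\mathbb EY(t)}{2N}.\tag{6}$$
In integrals against $dY$, the integrand is evaluated just before each central start. At these moments, and on the continuous part of $Y$, we have $R_0=0$. Hence
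$$U\le\Big(K+b+1+\frac1a\Big)+(q-K)^++r_b,\qquad r_b:=\frac1N\sum_{i=1}^N(R_i-b-1)^+.\tag{7}$$
We bound the contributions of the last two terms in turn.

On the continuous part of $Y$ we have $q=0$. At a central start,
$$(q-K)^+y\le(q-K)^+\sigma^{q-1}\le C\sigma^K=C\varepsilon.$$
The expected number of starts is at most $\lambda Nt$, and so
$$\mathbb E\int_0^t(q-K)^+dY\le C\varepsilon t.\tag{8}$$

For $r_b$, note first that $dY\le\sigma^q\,ds+\sigma^{-1}dT$. Consider a job of size $S$ that starts locally at time $\tau$, and put $S'=(S-b-1)^+$. This job contributes at most $S'/N$ to $r_b$, and only during $[\tau,\tau+S'/\mu]$.

Condition on the history up to and including this start, so that $S$ is known. The subsequent evolution is that of the same system under an admissible policy. By Lemma 4.3, the conditional mean contribution of the job to $\int r_b\,dY$ is at most
$$\frac CN\,S'(1+S')\big(\delta+\sigma^{q}\big),$$
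with $q$ evaluated immediately after the start. The size $S$ is independent of this value of $q$ and of the preceding history. Also, $S'(1+S')\le((S-b)^+)^2$. Summing over local starts yields
$$\mathbb E\int_0^tr_b\,dY\le Cs(b)\big(\delta t+\mathbb ET(t)\big)\le Cs(b)\,\delta t+o(t),\tag{9}$$
where the last step uses the second part of Lemma 4.3.

Let $K'=K+b+3/2+1/a$. Substitute (7)–(9) into (6), and bound $K'\,\mathbb EY(t)$ by (5). Since $K'U-U^2/2\le K'^2/2$, we obtain
$$\varepsilon\limsup_{t\to\infty}\langle U\rangle_t\le\varepsilon K'+\frac{\mathbb ES^2}{2N}+C\varepsilon+C\delta s(b).$$
The theorem follows from $q\le U$, $\delta=\varepsilon(1+x)$ and $s(b)\le\mathbb ES^2$. $\square$

*Proof of Theorem 3.2.* For this proof, assign sizes upon arrival but keep them hidden from the policy until service starts. Let $V$ be the total unfinished work divided by $N$. Given the observed history, the sizes of waiting jobs are independent copies of $S$. Thus $\mathbb EV=\mathbb E(q+r)$.

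The process $V$ jumps by $S/N$ at rate $\lambda N$. Between jumps it decreases at rate $1-D$, where $D\in[0,1]$ is the fraction of total capacity that is idle.

We may assume $\underline q<\infty$. By (4), there is a sequence $t\to\infty$ along which $\langle V\rangle_t$ converges to a limit $v\le\underline q+C$. All limits below are taken along this sequence.

Since $V$ decreases at rate at most one and $\mathbb EV(t)\le t$, we have $(\mathbb EV(t))^2\le2t\langle V\rangle_t$. It follows that
$$\langle D\rangle_t=\varepsilon+\frac{\mathbb EV(t)}t\to\varepsilon.\tag{10}$$
For $\gamma>0$, Dynkin's formula for the bounded function $e^{-\gamma V}$ gives
$$\langle De^{-\gamma V}\rangle_t=\big(\varepsilon+\psi(\gamma)\big)\langle e^{-\gamma V}\rangle_t+o(1),\tag{11}$$
where
$$\psi(\gamma)=\frac{\lambda N}\gamma\,\mathbb E\Big[e^{-\gamma S/N}-1+\frac{\gamma S}N\Big].$$
Note that $0\le\psi(\gamma)/\gamma\le\lambda\mathbb ES^2/(2N)$, and that the upper bound is the limit as $\gamma\downarrow0$.

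Next define $\eta$ by $\sigma^\eta=(\mathbb Ee^{-\theta S/N})^N$. Then $0<\eta\le1$ and $1-\eta\le\theta\,\mathbb ES^2/(2N)$. Conditioning on the observed history gives
$$\mathbb Ee^{-\theta V}\le\mathbb E\sigma^{\eta q}\le(\mathbb E\sigma^q)^\eta.$$
As $\delta\ge1/N$, we have $\delta^\eta\le N^{1-\eta}\delta\le C\delta$. Proposition 3.3 therefore implies $\limsup\langle e^{-\theta V}\rangle_t\le C\delta$. By (11),
$$\limsup\,\langle De^{-\theta V}\rangle_t\le C\delta^2.\tag{12}$$

For $0<\gamma<\theta$, Jensen's and Hölder's inequalities give
$$\langle e^{-\gamma V}\rangle_t\ge e^{-\gamma\langle V\rangle_t},\qquad\langle De^{-\gamma V}\rangle_t\le\langle D\rangle_t^{1-\gamma/\theta}\langle De^{-\theta V}\rangle_t^{\gamma/\theta}.$$
Combining these with (10)–(12), we find
$$\big(\varepsilon+\psi(\gamma)\big)e^{-\gamma v}\le\varepsilon\Big(\frac{C\delta^2}\varepsilon\Big)^{\gamma/\theta}.$$
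Take logarithms, divide by $\gamma$, and let $\gamma\downarrow0$. This yields
$$v\ge\frac{\lambda\mathbb ES^2}{2N\varepsilon}+\frac1\theta\log\frac\varepsilon{C\delta^2}\ge\frac{\mathbb ES^2}2\,x+K-\frac2\theta\log(1+x)-C.$$
Since $\underline q\ge v-C$, the proof is complete. $\square$

*Proof of Corollary 3.5.* We use both theorems, (2) and Proposition 3.4. The first assertion in (a) follows by taking $b=0$. For (b), note that $s(b)\to0$ as $b\to\infty$. Thus for any $\zeta>0$, both error terms are at most $\zeta x+C_\zeta$, with $C_\zeta$ independent of $N$ and $\lambda$. For (c), $s(b)$ decays exponentially, and we take $b$ to be a sufficiently large multiple of $\log(2+x)$.

It remains to prove the second assertion in (a). Under LQF, $\langle V\rangle_t$ is bounded, so (10) holds as $t\to\infty$. Apply (3) to the bounded function $N^{-1}\sum_ig_i$. Lemma 4.1(b) gives
$$\delta\Big\langle\frac1N\sum_i(k-z_i)^+\Big\rangle_t\le\langle D\rangle_t+C\delta+o(1)\le C\delta+o(1).$$
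For $x\le1$ we have $0\le K-k\le C$. Together with $z_i-Q_i=aR_i/\theta$, (4) and symmetry, this shows that $\mathbb E(K-Q_1)^+\le C$ in steady state. Finally,
$$\mathbb E|Q_1-K|=q^{\rm LQF}-K+2\,\mathbb E(K-Q_1)^+\le C,$$
and (2) completes the proof. $\square$

## 5 Conclusions

A small amount of pooling yields logarithmic delay for every job size distribution with finite variance, once $N$ is at least of order $1/(\varepsilon\log(1/\varepsilon))$. The distribution enters the logarithmic term through the root of (1), and the finite-size term through its second moment. When $N\ge1/\varepsilon$, neither a more elaborate selection rule nor knowledge of residual service times improves on LQF by more than a constant.

Our results do not identify that bounded term. In particular, they do not prove the exact convergence to the cavity queue conjectured in [8]. For infinite variance, a single long job can block the central server long enough that a finite mean should not be expected. The typical queue length in that case, and the extension to non-Poisson arrivals, remain to be studied.

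## Appendix A: Exponential moment of truncated residual work

*Proof of Lemma 4.2.* Fix $t$, and put $\gamma=2\theta$ and $H=2e^\gamma/\mathbb E\min\{S,1\}$. Choose $N_0\ge\gamma H$ uniformly in $\lambda$. Define
$$\ell(u)=\mathbb E(S-u^+)^+,\qquad\Lambda(u)=\int_{-1}^{\max\{u,-1\}}\ell(w)\,dw .$$
The function $\ell$ is nonincreasing and at most one. The function $\Lambda$ is nondecreasing, with values in $[0,1+\mathbb ES^2/2]$. For $u\ge0$ and $y\ge0$,
$$\Lambda(u)-\Lambda(u-y)\ge\ell(u)\min\{y,1\}.\tag{13}$$

For $0\le s\le t$, let $u_i(s)=\mu(t-s)-R_i(s)$. This quantity is constant while local server $i$ is busy. It is nonnegative and decreasing while the server is idle. Let $\chi_i(s)=0$ while the server works on a job that was in service in the initial state, and $\chi_i(s)=1$ otherwise. Set
$$W(s)=\exp\Big\{\frac\gamma N\sum_{i=1}^N\Big[\chi_i(s)\,\varphi\big((-u_i(s))^+\big)+H\Lambda(u_i(s))\Big]\Big\}.$$
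This bounded process is nonincreasing between local starts.

Consider a local start at time $s$, and put $u=\mu(t-s)\ge0$. By (13), $W$ is multiplied by at most $e^{\alpha-\beta}$, where
$$\alpha=\frac\gamma N\varphi\big((S-u)^+\big)\in[0,\gamma],\qquad\beta=\frac{\gamma H}N\ell(u)\min\{S,1\}\in[0,1].$$
On these ranges,
$$e^{\alpha-\beta}\le e^{-\beta}+e^\alpha-1\le1-\beta/2+e^\gamma\alpha.$$
Moreover, $\mathbb E\alpha\le\gamma\ell(u)/N$ and $\mathbb E\beta/2=e^\gamma\gamma\ell(u)/N$. The multiplier therefore has mean at most one, and $W$ is a supermartingale.

Since $W(0)\le\exp\{\gamma H(1+\mathbb ES^2/2)\}\le C$ and $W(t)\ge e^{\gamma\bar c(t)}$, the lemma follows. $\square$

## Appendix B: Existence of the steady state

*Proof of Proposition 3.4.* Under LQF, the system regenerates whenever it becomes empty. By Theorem 3.1 and (4), there is a finite $v$, depending on $N$ and $\lambda$, such that $\langle V\rangle_t\le v$ for all large $t$. Markov's inequality gives $\langle\mathbf 1_{\{V\le2v\}}\rangle_t\ge1/2$ for such $t$.

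At least one server works whenever the system is nonempty. Thus, with $t_0=2vN/\min\{\mu,p\}$,
$$\mathbb P\big(V(s+t_0)=0\big)\ge e^{-\lambda Nt_0}\,\mathbb P\big(V(s)\le2v\big).$$
The long-run expected fraction of time spent empty is therefore positive. Each empty period has mean $1/(\lambda N)$, so the renewal–reward theorem shows that the mean cycle length is finite.

The cycle length has a density, because it includes an independent exponential empty period. A regenerative process with such cycles has a limiting distribution, under which the mean of any nonnegative function equals its long-run average [1, Chapter VI]. This proves the proposition. $\square$
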